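\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tail}{Tail}

\title[Harnack inequalities for differences of solutions]{Harnack inequalities for differences of solutions to nonlocal doubly nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Harnack inequality for the difference of two ordered solutions of
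\[
\partial_t(|u|^{q-1}u)+\operatorname{P.V.}\int_{\R^N}K(x,y,t)|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))\,dy=0,
\]
where $K\asymp|x-y|^{-N-sp}$ is measurable, $0<s<1$, $p\ge2$, $q>0$, and the solutions are positive if $q\ne1$. For $p>2$ the inequality holds when one solution is nowhere flatter than a power $\kappa<sp/(p-2)$, and this threshold is exact. For stationary solutions no flatness condition is needed, and the constant is a power of a doubling index. The stationary inequality is false for $p<2$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

Let $\Omega\subset\R^N$ be open and $\Omega_T:=\Omega\times(0,T)$. We compare two solutions $u$, $v$ of
\begin{equation}\label{eq}
\partial_t(|u|^{q-1}u)+\cL u=0\quad\text{in }\Omega_T,\qquad q>0,
\end{equation}
where
\[
\cL u:=\operatorname{P.V.}\int_{\R^N}K(x,y,t)\,g(u(x,t)-u(y,t))\,dy,\qquad g(\tau):=|\tau|^{p-2}\tau .
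\]
The kernel is measurable and, for some $s\in(0,1)$ and $0<K_1\le K_2$, satisfies
\begin{equation}\label{kernel}
K_1|x-y|^{-N-sp}\le K(x,y,t)=K(y,x,t)\le K_2|x-y|^{-N-sp}.
\end{equation}
Fix $(x_0,t_0)$ and $\rho,k>0$. Write $B_r:=B_r(x_0)$, $w:=u-v$, and
\[
\Tail(f;R):=\Big(R^{sp}\int_{\R^N\setminus B_R}\frac{|f(x)|^{p-1}}{|x-x_0|^{N+sp}}\,dx\Big)^{\frac1{p-1}}.
\]
We work in the intrinsic cylinder
\[
Q:=B_{8\rho}\times(t_0-2\theta,t_0+\theta]\Subset\Omega_T,\qquad \theta:=k^{q+1-p}\rho^{sp},
\]
and we assume, with suprema in $t$ taken over the time interval of $Q$, that
\begin{equation}\label{H}
\sup_Q(|u|+|v|)+\operatorname*{ess\,sup}_{t}\Tail\big((|u|+|v|)(\cdot,t);8\rho\big)\le k,
\qquad u,v\ge \frac k\Lambda\ \text{ in $Q$ if $q\neq1$}.
\end{equation}
Such solutions are continuous in $Q$. The \emph{data} are $N,s,p,q,K_1,K_2,\Lambda$. The letters $\gamma$ and $\beta$ stand for large constants determined by the data, whose values may vary.

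If $p>2$, a small perturbation of a constant solution hardly diffuses, so one has to measure how far $v$ is from a constant. We use two conditions, with $\delta\in(0,1]$, each required for all $t\in(t_0-\theta,t_0+\theta)$. The first is
\begin{equation}\label{N1}
\osc_{B_\rho}v(\cdot,t)\ge\delta k .
\end{equation}
The second is stronger and says that $v$ is nowhere flatter than the power $\kappa>0$:
\begin{equation}\label{N2}
\fint_{B_r(x)}|v(y,t)-v(x,t)|^{p-2}\,dy\ge\Big[\delta k\Big(\frac r\rho\Big)^{\kappa}\Big]^{p-2},\qquad x\in B_{2\rho},\quad 0<r\le\rho .
\end{equation}
\emph{If $p=2$, both conditions are dropped and $\delta:=1$.}

\begin{theorem}\label{th1}
Let $p\ge2$ and $q>0$. Let $u$, $v$ be local weak solutions to \eqref{eq}--\eqref{kernel} which satisfy \eqref{H}, and let $u\ge v$ in $\R^N\times(t_0-\theta,t_0+\theta)$.

\emph{(i)} If \eqref{N2} holds with $\kappa(p-2)<sp$, then
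\begin{equation}\label{harnack}
\sup_{B_\rho}(u-v)(\cdot,t_0)\le\gamma\,\delta^{-\beta}\inf_{B_\rho}(u-v)(\cdot,t_0+\theta),
\end{equation}
where $\gamma$ and $\beta$ depend only on the data and $\kappa$.

\emph{(ii)} If only \eqref{N1} holds, then
\[
\sup_{B_\rho\times(t_0-\theta,t_0)}(u-v)\le\gamma\,\delta^{-\beta}\inf_{B_\rho}(u-v)(\cdot,t_0+\theta)+\gamma\sup_{B_{2\rho}}(u-v)(\cdot,t_0-\theta).
\]
\end{theorem}

The constants do not depend on the size of $u-v$, which may be arbitrarily small compared with $k$. For $p=2$ the theorem covers positive solutions of the fractional porous medium and fast diffusion equations with no further hypothesis. For stationary solutions, flat points do no harm.

\begin{theorem}\label{th2}
Let $p\ge2$ and $K=K(x,y)$. Let $\cL u=\cL v=0$ in $B_{20\rho}$, with $u\ge v$ in $\R^N$ and $v$ nonconstant in $B_\rho$. Then
\begin{equation}\label{ell}
\sup_{B_\rho}(u-v)\le\gamma\,\cN^{\beta}\inf_{B_\rho}(u-v),\qquad
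\cN:=\frac{\sup_{B_{20\rho}}|v-v(x_0)|+\Tail(v-v(x_0);20\rho)}{\osc_{B_\rho}v}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $p\ge2$ and $K=K(x,y)$.

\emph{(i)} Let $u\ge v$ solve $\cL u=\cL v=0$ in $\R^N$, and let $|v(x)|\le C(1+|x|)^a$ with $0\le a<sp/(p-1)$. Then $u-v$ is constant.

\emph{(ii)} Let $K=K(x-y)$. Let $v$ be nondecreasing in $\R^N$ in a direction $e$, nonconstant in $B_\rho$, and such that $\cL v=0$ in $B_{21\rho}$. Then $\partial_ev\in L^\infty(B_\rho)$ and $\sup_{B_\rho}\partial_ev\le\gamma\cN^\beta\inf_{B_\rho}\partial_ev$.
\end{corollary}

The next theorem shows that the form of these statements is dictated by the equation.

\begin{theorem}\label{th3}
Let $q=1$, $K_1=1$, $K_2=3$, $s\in(0,1)$ and $N\ge1$.

\emph{(a)} If $p>2$ and $\kappa(p-2)\ge sp$, then \eqref{harnack} can fail under \eqref{H} and \eqref{N2}, even with a constant depending on $K$, $v$, $k$ and $\delta$.

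\emph{(b)} If $p>2$, the time $t_0+\theta$ in \eqref{harnack} cannot be replaced by $t_0$.

\emph{(c)} If $p>2$, the best constant in \eqref{ell} grows at least like $\cN^{p-2}$.

\emph{(d)} If $1<p<2$, then \eqref{ell} can fail, even with a constant depending on $K$ and $v$.
\end{theorem}

Theorems \ref{th1} and \ref{th2} rest on two one-sided estimates in terms of
\[
\cI:=k^{1-q}\int_{t_0-\theta}^{t_0}\int_{\R^N}\frac{(k+|u|+|v|)^{p-2}\,(u-v)_+}{(\rho+|x-x_0|)^{N+sp}}\,dx\,dt .
\]
In both, $p\ge2$, $q>0$, and $u$, $v$ are local weak solutions satisfying \eqref{H}. The first is a weak Harnack inequality, and thus a quantitative strong comparison principle.

\begin{proposition}\label{pr1}
If $u\ge v$ in $\R^N\times(t_0-\theta,t_0+\theta)$ and \eqref{N1} holds, then
\[
\cI\le\gamma\,\delta^{-\beta}\inf_{B_\rho}(u-v)(\cdot,t_0+\theta).
\]
\end{proposition}

The second needs no ordering. It is an $L^1$--$L^\infty$ stability estimate.

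\begin{proposition}\label{pr2}
We have
\begin{equation}\label{up1}
\sup_{B_\rho\times(t_0-\theta,t_0)}(u-v)\le\gamma\,\cI+\gamma\sup_{B_{2\rho}}(u-v)_+(\cdot,t_0-\theta).
\end{equation}
Suppose that \eqref{N2} holds with $\kappa(p-2)<sp$, or that $u$, $v$, $K$ do not depend on $t$ and \eqref{N1} holds. Then, with constants depending also on $\kappa$ in the first case,
\begin{equation}\label{up2}
\sup_{B_\rho}(u-v)(\cdot,t_0)\le\gamma\,\delta^{-\beta}\,\cI .
\end{equation}
\end{proposition}

\subsection{Novelty and significance}
Harnack's inequality for a single nonnegative solution of \eqref{eq} is now well understood. The stationary case is due to Di Castro, Kuusi and Palatucci \cite{DKP}, and the linear parabolic case to Kassmann and Weidner \cite{KW}. For $q=1<p-1$ see Prasad \cite{Pra} and Liao \cite{Lia26}, and for $q=p-1$ see Ciani and Nakamura \cite{CN}. Savchenko, Skrypnik and Yevgenieva treated slow diffusion in \cite{SSY1}, which is the starting point of this paper, and a fast diffusion range in \cite{SSY2}. Cassanello, De Filippis and Stanko \cite{CDS} removed the waiting time for all $q<N(p-1)/(N-sp)_+$.

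For a linear equation, Harnack's inequality also controls the distance between any two ordered solutions. For a nonlinear one it compares a solution only with constants, and the comparison of two solutions is a separate problem. For the local $p$-Laplacian, Harnack comparison inequalities are known away from common critical points \cite{Dam}, and for equations with a positive source, by Damascelli and Sciunzi \cite{DS}. For $p$-harmonic functions even the qualitative consequence, the strong comparison principle, is known in the plane \cite{Man} but is a long-standing problem in higher dimensions; see \cite{Vuo}.

For the stationary fractional $p$-Laplacian, strong comparison principles were proved in \cite{Jar,IMP,BRS,YZ}, and in the full range of $s$ and $p$ in \cite{SCP}. They assert that two ordered solutions do not touch. The linearized equation is also central to the gradient estimates of Giovagnoli, Jesus and Silvestre \cite{GJS}, who obtain its ellipticity where $\nabla u$ is close to a nonzero vector. To our knowledge, no Harnack inequality for differences was known for \eqref{eq} outside the linear case, nor for stationary solutions with $p\ne2$. Theorem \ref{th3} shows that this theory differs from that of one solution: a waiting time is needed, and the exponents $p=2$ and $\kappa=sp/(p-2)$ are thresholds.

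The difficulty is that $w$ solves a linear equation with kernel comparable to
\[
D^{p-2}|x-y|^{-N-sp},\qquad D:=|u(x,t)-u(y,t)|+|v(x,t)-v(y,t)|.
\]
With measurable $K$ the solutions are only H\"older continuous, and they may be constant on open sets. The kernel may therefore vanish on open sets, it is not bounded above by a kernel of order less than two, and no Sobolev embedding is available. If $q\neq1$, constants do not even solve the linear equation.

We use three devices. First, $D$ satisfies the triangle inequality, which replaces the Poincar\'e inequality in a logarithmic estimate. Second, a weight built from the local variance of $u$ and $v$ lets their own equations absorb the short jumps. Third, each step of the De Giorgi iteration removes one range of jump lengths, and the resulting gain replaces the Sobolev embedding. Time-dependent levels come from \cite{KW} and are used in \cite{SSY1,CDS}. The passage from positive to negative powers through a logarithm is Moser's \cite{Mos}. Weights depending on the solution are classical for equations with natural growth. Our constants are not uniform as $s\to1$, so we claim nothing about the local problem.

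\subsection{Structure of the paper}
Section \ref{s2} contains the linearization, the energy estimates and the De Giorgi type lemma. Section \ref{s3} deals with expansion of positivity. Propositions \ref{pr1} and \ref{pr2} are proved in Sections \ref{s4} and \ref{s5}. Theorems \ref{th1}, \ref{th2} and Corollary \ref{cor} follow in Section \ref{s6}, and Section \ref{s7} gives the examples.

\section{Auxiliary Propositions}\label{s2}

\subsection{Definitions and Notations}
We often omit $t$, and we write
\[
[f]:=f(x)-f(y),\quad \bar f:=\tfrac12(f(x)+f(y)),\quad d\mu:=\frac{dx\,dy}{|x-y|^{N+sp}},\quad \pi(y):=(1+|y|)^{-N-sp}.
\]
A \emph{local weak solution} of \eqref{eq} is a function $u\in C_{loc}(0,T;L^{q+1}_{loc}(\Omega))\cap L^p_{loc}(0,T;W^{s,p}_{loc}(\Omega))$, with $|u|^{p-1}\pi\in L^1_{loc}(0,T;L^1(\R^N))$, such that
\[
\iint|u|^{q-1}u\,\varphi_t\,dx\,dt=\frac12\int\!\!\iint K\,g([u])[\varphi]\,dx\,dy\,dt\qquad\text{for all }\varphi\in C_0^\infty(\Omega_T).
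\]

We use three known results. The first is Liao's H\"older estimate \cite[Theorem 1.1]{Lia24}. Let $q=1$, and let $u$ be a solution in $\widetilde Q:=B_1(x)\times(t-1,t]$ with $\omega:=2\sup_{\widetilde Q}|u|+\operatorname{ess\,sup}\Tail(u;1)<\infty$, the tail being centred at $x$. If $R<1$ and $\omega^{2-p}R^{sp}\le1$, then for some $\alpha\in(0,1)$ determined by the data
\begin{equation}\label{liao}
\osc_{B_r(x)\times(t-\omega^{2-p}r^{sp},t)}u\le\gamma\omega(r/R)^\alpha,\qquad 0<r<R .
\end{equation}
The second is the Harnack inequality with tails \cite[Theorem 1.1, Lemma 4.2]{DKP}; see also \cite{Coz}. If $\cL u=0$ and $u\ge0$ in $B_{20}$, then
\begin{equation}\label{dkp}
\sup_{B_8}u+\Tail(u_+;8)\le\gamma\inf_{B_8}u+\gamma\Tail(u_-;20).
\end{equation}
The third is \cite[Lemma 1.1]{GG}. If $F\ge0$ is bounded on $[1,2]$, then
\begin{equation}\label{gg}
F(R')\le\tfrac12F(R)+A(R-R')^{-\beta}\ \text{ for all }R'<R\quad\Longrightarrow\quad F(1)\le c(\beta)A .
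\end{equation}

\subsection{Linearization}
In Sections \ref{s2}--\ref{s5} we assume $p\ge2$ and \eqref{H}. After scaling, $x_0=0$ and $\rho=k=\theta=t_0=1$, so that $Q=B_8\times(-1,2]$. Times range over $[0,2]$, or over $[0,\infty)$ if the solutions are stationary.

If $q=1$, let $b(\tau)=\tau$. Otherwise let $b$ be the $C^{1,1}$ function which equals $\tau^q$ on $[1/\Lambda,1]$ and is affine on each side of this interval. Then $b'\asymp1$. Put $U:=b(u)$ and $V:=b(v)$ on all of $\R^N$. The function $U$ solves \eqref{eq} in $Q$ with $q=1$ and the kernel $K_U:=Kg([u])/g([U])\asymp|x-y|^{-N-sp}$, where $K_U:=K$ if $[u]=0$. The same is true of $V$. We apply \eqref{liao} after adding a constant, so that $\omega\asymp1$. This shows that $U$ and $V$ are continuous, and that
\begin{equation}\label{holder}
D=|[u]|+|[v]|\asymp|[U]|+|[V]|\le\gamma|x-y|^\alpha\qquad\text{for }x,y\in B_7 .
\end{equation}
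Define
\[
z:=U-V,\qquad m:=\int_0^1(b^{-1})'(V+\tau z)\,d\tau,\qquad J:=K\int_0^1g'([v]+\tau[w])\,d\tau .
\]
For some $m_0\in(0,1]$ determined by the data,
\[
w=mz,\qquad m_0\le m\le m_0^{-1},\qquad |[m]|\le\gamma\min\{D,1\},\qquad J\asymp D^{p-2}|x-y|^{-N-sp}.
\]
For $0<\ell\le1$ set
\begin{gather*}
\cE_\ell(f,\varphi):=\frac12\iint_{|x-y|\le\ell}J[f][\varphi]\,dx\,dy,\qquad
\Gamma_\ell(x):=\int_{|x-y|\le\ell}\frac{D^p\,dy}{|x-y|^{N+sp}},\\
a_\ell(x):=\int_{|x-y|>\ell}J\,dy,\qquad \cR_\ell(x):=\int_{|x-y|>\ell}J\,(w(y)-w(x))\,dy .
\end{gather*}
Subtracting the two equations gives, for a.e. $t$ and all $\varphi\in W^{s,p}_0(B_7)$,
\begin{equation}\label{lin}
\langle z_t,\varphi\rangle=-\frac12\iint J[w][\varphi]\,dx\,dy=-\cE_\ell(w,\varphi)+\int\cR_\ell\,\varphi\,dx .
\end{equation}
Let $G:=(1+|u|+|v|)^{p-2}$ and $S(t):=\int G\,w_+\pi\,dy$. Then $S\le\gamma$ and $\cI=\int_0^1S\,dt$. By \eqref{H}, for $x\in B_4$,
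\begin{equation}\label{long}
a_\ell\le\gamma\ell^{-sp},\qquad \int_{|x-y|>\ell}Jw_+(y)\,dy\le\frac{\gamma S}{\ell^{N+sp}},\qquad
\int_{|x-y|>\ell}\frac{D^{p-1}\,dy}{|x-y|^{N+sp}}\le\gamma(a_\ell+1).
\end{equation}

We shall use the following chain rule. Let $B$ be a ball. Let $Y$ be a continuous bounded vector function in $L^p_tW^{s,p}(B)$, with $Y_t\in L^{p'}_t(W_0^{s,p}(B))^*+L^1_{t,x}$. If $\Psi\in C^{1,1}_{loc}$ and $\zeta\in C_0^1(B)$, then $\int\zeta\Psi(Y)\,dx$ is absolutely continuous, with derivative $\langle Y_t,\zeta\nabla\Psi(Y)\rangle$. To see this, mollify $Y$ in time. The time derivatives converge strongly, while the functions $\zeta\nabla\Psi(\cdot)$ converge locally uniformly and weakly in $L^p_tW_0^{s,p}(B)$.

\subsection{Algebraic Lemmas}
\begin{lemma}\label{three}
Let $W>0$ and $P(x,y):=D(x,y)^{p-2}\big(\frac{W(x)}{W(y)}+\frac{W(y)}{W(x)}\big)$. For any three points,
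\[
D(x,y)^{p-2}\sqrt{W(\xi)/W(x)}\le2^{p-2}\big(P(x,y)+P(x,\xi)+P(y,\xi)\big).
\]
\end{lemma}
\begin{proof}
If $D(x,\xi)\ge\frac12D(x,y)$, use $\sqrt\tau\le\tau+1/\tau$. Otherwise $D(y,\xi)\ge\frac12D(x,y)$ by the triangle inequality, and we use $\sqrt{W(\xi)/W(x)}\le W(\xi)/W(y)+W(y)/W(x)$.
\end{proof}

\begin{lemma}\label{alg}
Let $c>0$, and let $\psi(z)=1/(z+c)$ or $\psi(z)=c/(z+c)^2$. For $i=1,2$ let $z_i,\eta_i\ge0$ and $m_0\le m_i\le m_0^{-1}$. Put $w_i=m_iz_i$ and $\varphi_i=\eta_i^2\psi(z_i)$. Then, with $\gamma$ independent of $c$,
\[
(w_2-w_1)(\varphi_2-\varphi_1)\le\gamma(\eta_1-\eta_2)^2+\gamma(\eta_1^2+\eta_2^2)(m_1-m_2)^2 .
\]
\end{lemma}
\begin{proof}
We may assume $w_2>w_1$ and $\varphi_2>\varphi_1$. Let $\psi_i:=\psi(z_i)$ and $\Delta:=|\eta_1-\eta_2|/\eta_2+|m_1-m_2|$. Since $\psi$ decreases, $z^2\psi$ increases and $z_1<z_2m_2/m_1$, we have $\psi_1\ge\psi_2\min\{1,m_1/m_2\}^2$. Hence $\varphi_2-\varphi_1\le\gamma\Delta\,\eta_2^2\psi_2$.

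Next, $(1/\psi)'\ge1$. So if $z_2>z_1$, then
\[
(z_2-z_1)\psi_2\le1-\psi_2/\psi_1\le1-\eta_1^2/\eta_2^2\le2\Delta .
\]
As $z_2\psi_2\le1$, in all cases $(w_2-w_1)\psi_2=m_1(z_2-z_1)\psi_2+(m_2-m_1)z_2\psi_2\le\gamma\Delta$. The product is therefore at most $\gamma\eta_2^2\Delta^2$.
\end{proof}

\subsection{Energy Estimates}
Fix $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Let $\chi_r$ be the multiple of $\zeta^p(\cdot/r)$ with integral one, and write $f_r:=f*\chi_r$. The first lemma is the usual Caccioppoli inequality. It holds for $V$ as well.

\begin{lemma}\label{cacc}
For a.e. $t$ and all $x\in B_4$, $0<r\le1$, $c\in\R$,
\begin{equation}\label{cacc1}
\langle U_t,(U-c)\chi_r(x-\cdot)\rangle+\frac{1}{\gamma r^N}\iint_{B_{r/2}(x)^2}|[U]|^p\,d\mu
\le\gamma\sup_{B_{2r}(x)}|U-c|\int\frac{|U(y)-c|^{p-1}\,dy}{(r+|x-y|)^{N+sp}} .
\end{equation}
Moreover, with $\alpha_1:=2\alpha/(2\alpha+sp)$,
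\begin{equation}\label{cacc2}
\int_{t_1}^{t_1+\tau}e(t)\,dt\le\gamma\tau^{\alpha_1}\quad\text{for }0<\tau\le2,\qquad\text{where } e(t):=1+\int_{B_4}\Gamma_1\,dx .
\end{equation}
\end{lemma}
\begin{proof}
For a cutoff function $\eta$, Young's inequality gives
\begin{equation}\label{young}
g([U])[(U-c)\eta^p]\ge\tfrac12\overline{\eta^p}\,|[U]|^p-\gamma\,\overline{|U-c|^p}\;|[\eta]|^p .
\end{equation}
We use this on $B_{2r}(x)^2$ with $\eta=\zeta((x-\cdot)/r)$. For $\xi\in B_r(x)$ and $y\notin B_{2r}(x)$ we use
\[
g(U(\xi)-U(y))(U(\xi)-c)\ge-|U(y)-c|^{p-1}|U(\xi)-c| .
\]
This yields \eqref{cacc1}.

Cover $B_4$ by $\gamma r^{-N}$ balls $B_{r/4}(x_i)$ with $x_i\in B_4$. Integrate \eqref{cacc1} in time with $c=U(x_i,t_1)$, and sum over $i$. By \eqref{holder}, the pairs with $|x-y|\le r/4$ contribute at most $\gamma(r^{2\alpha}+\tau r^{-sp})$ to \eqref{cacc2}. The other pairs contribute at most $\gamma\tau r^{-sp}$. Now take $r^{2\alpha+sp}=\tau/2$.
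\end{proof}

\begin{definition}\label{adm}
Fix a sign $\pm$. Let $I=(t_1,t_2)$, let $h$ be Lipschitz on $I$, and put $f:=(\pm(z-h))_+$. The level $h$ is \emph{$\ell$-admissible} in $B_R\times I$ if $f(\cdot,t_1)=0$ in $B_R$ and
\[
\pm(\cR_\ell-h')\le-m_0\,a_\ell f\qquad\text{a.e. in }(B_R\times I)\cap\{f>0\}.
\]
\end{definition}

Set
\[
\vartheta:=\min\Big\{\frac{1-s}2,\frac N{N+sp}\Big\},\qquad \epsilon:=\frac{\alpha\vartheta}2,\qquad d\nu_\ell:=(\Gamma_\ell+\ell^\epsilon)\,dx\,dt .
\]
The next lemma is the main estimate. Its point is the small factor $\ell^\epsilon$.

\begin{lemma}\label{energy}
There is $\ell_*>0$, determined by the data, with the following property. Let $\ell\le\ell_*$, $1\le R'<R\le2$ and $R-R'\ge\ell^\epsilon$. Let $h$ be $\ell$-admissible in $B_R\times I$, with $|h|\le M$ and $f\le M$ there. Then
\[
\iint_{B_{R'}\times I}f^2\,d\nu_\ell\le\gamma(1+|I|)\,\ell^\epsilon M^2\,\nu_\ell\big((B_R\times I)\cap\{f>0\}\big).
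\]
\end{lemma}
\begin{proof}
Let $r:=\ell^\vartheta$. Then
\begin{equation}\label{scales}
r^\alpha=\ell^{2\epsilon},\qquad r^{-p}\ell^{p(1-s)}\le r^\alpha,\qquad \ell^N\le r^{N+sp},
\end{equation}
and $\ell\le r\le\ell^\epsilon/4$ if $\ell_*$ is small. Take $\eta\in C_0^1(B_{R'+2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_{R'}$ and $|\nabla\eta|\le1/r$. Put $\phi:=\eta f$ and $A(t):=\{\phi(\cdot,t)>0\}$. Introduce the weight
\[
\Theta:=1+\ell^{-\epsilon}(\Theta_U+\Theta_V),\qquad
\Theta_U(x):=\int(U(x)-U(\xi))^2\chi_r(x-\xi)\,d\xi=U^2-2UU_r+(U^2)_r,
\]
with $\Theta_V$ defined in the same way. Let $E:=D+|x-y|/r$. For $x,y\in B_R$ with $|x-y|\le\ell$, \eqref{holder} gives $\Theta_U\le\gamma r^{2\alpha}$ and $|[\Theta_U]|\le\gamma r^\alpha E$. Hence
\[
1\le\Theta\le\gamma,\qquad |[\eta^2\Theta]|\le\gamma\bar\eta E .
\]
With $\varphi:=f\eta^2\Theta$, the chain rule, \eqref{lin} and admissibility yield
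\begin{equation}\label{en1}
\frac12\frac d{dt}\int\phi^2\Theta\,dx\le\mp\cE_\ell(w,\varphi)-m_0\int a_\ell\phi^2\,dx+\frac12\langle\Theta_t,\phi^2\rangle .
\end{equation}

\emph{Step 1: the diffusion term.} We have $\pm w=m(f\pm h)-mf^*$, where $f^*:=(\pm(z-h))_-$. Since $f^*\varphi=0$, we have $-[mf^*][\varphi]\ge0$. Furthermore,
\[
\big|[m(f\pm h)]-\bar m[f]\big|\le\gamma ME,\qquad
\big|[\varphi]-\overline{\eta^2\Theta}\,[f]\big|\le\gamma M\bar\eta E,\qquad
\big|[\phi]-\bar\eta[f]\big|\le ME .
\]
Since $\overline{\eta^2\Theta}\asymp\bar\eta^2$, Young's inequality gives $\pm[w][\varphi]\ge\gamma^{-1}[\phi]^2-\gamma M^2E^2$. If neither $x$ nor $y$ lies in $A(t)$, then $[\varphi]=[\phi]=0$, and no error term is needed. Also $D^{p-2}E^2\le\gamma(D^p+r^{-p}|x-y|^p)$. By \eqref{scales},
\begin{equation}\label{en2}
\pm\cE_\ell(w,\varphi)\ge\gamma^{-1}\cE_\ell(\phi,\phi)-\gamma M^2\int_{A(t)}(\Gamma_\ell+\ell^\epsilon)\,dx .
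\end{equation}

\emph{Step 2: the weight.} Differentiating $\Theta_U$ gives
\[
\frac12\langle\partial_t\Theta_U,\phi^2\rangle=\langle U_t,\phi^2(U-U_r)\rangle+\int\phi^2(x)\,\big\langle U_t,(U-U(x))\chi_r(x-\cdot)\big\rangle\,dx=:\mathcal J_1+\mathcal J_2 .
\]
For $\mathcal J_2$ we use \eqref{cacc1} with $c=U(x,t)$. By \eqref{holder}, \eqref{long} and \eqref{scales},
\[
\mathcal J_2\le\gamma r^\alpha\int\phi^2\big(a_\ell+1+\ell^Nr^{-N-sp}\big)\,dx\le\gamma r^\alpha\int\phi^2(a_\ell+1)\,dx .
\]
For $\mathcal J_1$ we use the equation for $U$. As $|U-U_r|\le\gamma r^\alpha$, \eqref{long} shows that the pairs with $|x-y|>\ell$ obey the same bound as $\mathcal J_2$. For $|x-y|\le\ell$ we write
\[
[\phi^2(U-U_r)]=\overline{\phi^2}\,([U]-[U_r])+2\,\overline{(U-U_r)}\;\bar\phi\,[\phi],\qquad |[U_r]|\le\gamma|x-y|/r .
\]
By Young's inequality,
\[
g([U])[\phi^2(U-U_r)]\ge\tfrac12\overline{\phi^2}\,|[U]|^p-\gamma\,\overline{\phi^2}\,r^{-p}|x-y|^p-\gamma r^{2\alpha}D^{p-2}[\phi]^2 .
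\]
We integrate, add the same estimate for $V$, and multiply by $\ell^{-\epsilon}$. In view of \eqref{scales},
\begin{equation}\label{en3}
\frac12\langle\Theta_t,\phi^2\rangle\le-\frac{\ell^{-\epsilon}}\gamma\int\phi^2\Gamma_\ell\,dx+\gamma\ell^\epsilon\,\cE_\ell(\phi,\phi)+\gamma\ell^\epsilon\int\phi^2(a_\ell+1)\,dx .
\end{equation}

\emph{Step 3.} Insert \eqref{en2} and \eqref{en3} in \eqref{en1}. If $\ell_*$ is small, the terms with $\cE_\ell(\phi,\phi)$ and with $a_\ell$ are absorbed. Since $\phi(\cdot,t_1)=0$, integration in time gives
\[
\sup_{t\in I}\int\phi^2\,dx+\ell^{-\epsilon}\iint\phi^2\Gamma_\ell\,dx\,dt\le\gamma M^2\nu_\ell(\{\phi>0\}),
\]
and the lemma follows.
\end{proof}

\subsection{De Giorgi Type Lemma}
\begin{lemma}\label{DG}
Let $\epsilon_0:=\epsilon/8$. There are $\ell_0\in(0,1)$ and $\beta_0>1$, determined by the data, with the following property. Let
\[
\ell\le\ell_0,\qquad 1\le R'<R\le2,\qquad R-R'\ge\ell^{\epsilon_0},\qquad |I|\le\ell^{-\epsilon_0}.
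\]
Let $h$ be $\ell$-admissible in $B_R\times I$, with $|h|\le M$ and $f\le M$ there. If
\[
\iint_{B_R\times I}f\,dx\,dt\le\ell^{\beta_0}M,
\]
then $f\le4\ell^{\epsilon_0}M$ in $B_{R'}\times I$.
\end{lemma}
\begin{proof}
For $j\ge0$ set
\[
\ell_j:=\ell^{j+1},\qquad R_j:=R'+2^{-j}(R-R'),\qquad Q_j:=B_{R_j}\times I,\qquad \xi_j:=2^{-j}\ell^{\epsilon_0}M .
\]
For small $\ell_0$ we have $R_j-R_{j+1}\ge\ell_j^\epsilon\ge\ell_j$ and $4\ell^{\epsilon_0}\le1$. With $\gamma_1$ to be fixed, define $h_0:=h$,
\[
f_j:=(\pm(z-h_j))_+,\qquad
h_{j+1}(t):=h_j(t)\pm\Big(\xi_j+\gamma_1\ell_{j+1}^{-N-sp}\int_{t_1}^t\int_{B_{R_j}}f_j\,dx\,d\tau\Big),
\]
and $Y_j:=\nu_{\ell_j}(Q_j\cap\{f_j>0\})$. We prove by induction that
\begin{equation}\label{ind}
h_j\text{ is $\ell_j$-admissible in }Q_j,\qquad |h_j-h|\le2\sum_{i<j}\xi_i,\qquad Y_j\le\ell^{-1+\epsilon j(j+1)/4}.
\end{equation}
For $j=0$, \eqref{cacc2} gives $Y_0\le\gamma\ell^{-\epsilon_0}\le\ell^{-1}$. Assume \eqref{ind} for some $j$. Then $|h_j|\le2M$.

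Let $(x,t)\in Q_{j+1}$ with $f_{j+1}(x,t)>0$, so that $f_j(x)\ge f_{j+1}(x)+\xi_j$. If $|x-y|\le\ell_j$, then $y\in B_{R_j}$, and by \eqref{holder}
\begin{align*}
\pm(w(y)-w(x))&\le m(y)f_j(y)-m(x)f_j(x)+|h_j|\,|[m]|\\
&\le\gamma f_j(y)-m_0f_{j+1}(x)-m_0\xi_j+\gamma M\ell_j^\alpha\ \le\ \gamma f_j(y)-m_0f_{j+1}(x),
\end{align*}
provided $\ell_0$ is small. Multiply by $J$ and integrate over $\ell_{j+1}<|x-y|\le\ell_j$. For a suitable $\gamma_1$, determined by the data, we get
\[
\pm(\cR_{\ell_{j+1}}-\cR_{\ell_j})\le\pm(h_{j+1}'-h_j')-m_0(a_{\ell_{j+1}}-a_{\ell_j})f_{j+1}.
\]
Adding the inequality of Definition \ref{adm} for $h_j$, and using $f_j\ge f_{j+1}$, we see that $h_{j+1}$ is $\ell_{j+1}$-admissible in $Q_{j+1}$.

Since $\nu_{\ell_{j+1}}\le\nu_{\ell_j}$, Lemma \ref{energy} gives, for small $\ell_0$,
\[
Y_{j+1}\le\xi_j^{-2}\iint_{Q_{j+1}}f_j^2\,d\nu_{\ell_j}\le\gamma4^j\ell^{-3\epsilon_0}\ell_j^\epsilon\,Y_j\le\ell_j^{\epsilon/2}Y_j .
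\]
This is the third assertion in \eqref{ind} for $j+1$.

Finally,
\begin{equation}\label{fj}
\iint_{Q_j}f_j\,dx\,dt\le M\min\{\ell^{\beta_0},\ \ell_j^{-\epsilon}Y_j\}\le M\ell_{j+1}^{N+sp+1}.
\end{equation}
Indeed, the exponent in the bound for $Y_j$ is quadratic in $j$. So the second entry of the minimum is small enough for all $j\ge j_0$, with $j_0$ determined by the data. For $j<j_0$ the first entry is small enough if we choose $\beta_0:=(j_0+1)(N+sp+1)$. By \eqref{fj}, $|h_{j+1}-h_j|\le\xi_j+\gamma_1M\ell_{j+1}\le2\xi_j$, which completes the induction.

By \eqref{ind}, $(f-4\ell^{\epsilon_0}M)_+\le f_j$ for every $j$. Let $j\to\infty$ in \eqref{fj}.
\end{proof}

\section{Expansion of Positivity}\label{s3}

\subsection{Nondegeneracy of the Kernel}
\begin{lemma}\label{nondeg}
Assume \eqref{N1}. There is $\sigma=\gamma^{-1}\delta^\beta\in(0,1)$ such that, for $t\in(0,2)$,
\[
\int_FD(x,y)^{p-2}\,dx\ge\sigma\,G(y)\qquad\text{for all }y\in\R^N\text{ and all }F\subset B_1\text{ with }|B_1\setminus F|\le\sigma .
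\]
\end{lemma}
\begin{proof}
This is clear if $p=2$. Let $p>2$. By \eqref{N1} and \eqref{holder} there are two subsets of $B_1$, each of measure at least $\gamma^{-1}\delta^{N/\alpha}$, such that the values of $v$ on one exceed its values on the other by at least $\delta/2$. Given $y$, we have $D(\cdot,y)\ge\delta/4$ on one of them. Also $D(\cdot,y)\ge|u(y)|+|v(y)|-1$ on $B_1$. So $D(\cdot,y)^{p-2}\ge\gamma^{-1}\delta^{p-2}G(y)$ on that set. If $\sigma$ is small, $F$ contains half of it.
\end{proof}

In the rest of this section the hypotheses of Proposition \ref{pr1} are in force. We fix $\eta\in C_0^1(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$.

\subsection{A Logarithmic Estimate}
\begin{lemma}\label{log}
Let $\psi$ be as in Lemma \ref{alg}, and let $\Psi'=\psi$. For a.e. $t\in(0,2)$,
\[
\frac d{dt}\int\eta^2\Psi(z)\,dx\ge\frac1\gamma\iint\eta^2(x)\psi(z(x))\,D^{p-2}\,w(y)\pi(y)\,dx\,dy-\gamma e(t).
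\]
\end{lemma}
\begin{proof}
Let $\varphi:=\eta^2\psi(z)$ and $X:=-[w][\varphi]$. By \eqref{lin}, the derivative equals $\frac12\iint JX$. Lemma \ref{alg} gives $X_-\le\gamma\min\{1,|x-y|^2+D^2\}$, and $X=0$ unless $x$ or $y$ lies in $B_3$. Hence $\iint JX_-\le\gamma e(t)$, by Young's inequality and \eqref{long}.

Since $J\ge\gamma^{-1}D^{p-2}\pi(x)\pi(y)$ and $X_+\ge X$, symmetry gives
\[
\iint JX_+\ge\frac1\gamma\iint D^{p-2}\pi(x)\pi(y)\,\varphi(x)\,(w(y)-w(x))\,dx\,dy .
\]
It remains to note that $\varphi w\le\gamma\eta^2$, $\int G\pi\le\gamma$, and $\pi\asymp1$ on $B_3$.
\end{proof}

\subsection{Expansion of Positivity in Measure}
\begin{lemma}\label{measure}
If $\cI>0$, then
\[
\int_{3/2}^2\int_{B_2}z^{-1/2}\,dx\,dt\le\gamma\,\sigma^{-\beta}\,\cI^{-1/2}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: a positive power of $z$.} Let $c:=\sigma\cI/\gamma_2$ and $\Psi(z):=z/(z+c)$. Then $0\le\Psi\le1$, and $\psi=\Psi'\ge1/(4c)$ on $[0,c]$. Suppose that $|B_1\cap\{z(\cdot,t)>c\}|\le\sigma$ for all $t\in(0,1)$. We integrate Lemma \ref{log} over $(0,1)$ and use Lemma \ref{nondeg} and \eqref{cacc2}. This gives $\sigma\cI/c\le\gamma$, which is false if $\gamma_2$ is large.

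Hence $\int\eta^2\Psi(z)\,dx\ge\sigma/2$ at some time $t_1\in(0,1)$. By Lemma \ref{log} and \eqref{cacc2}, this integral stays above $\sigma/4$ on $(t_1,t_1+\tau)$, where $\tau:=\gamma^{-1}\sigma^{1/\alpha_1}\le1/2$. Since $\Psi(z)\le\sqrt{z/c}$,
\begin{equation}\label{pos}
\int_0^{3/2}\int\eta^2z^{1/2}\,dx\,dt\ge\tfrac14\sigma\tau c^{1/2}\ge\gamma^{-1}\sigma^\beta\cI^{1/2}.
\end{equation}

\emph{Step 2: passage to a negative power.} Let $W:=z+\varepsilon$ with $\varepsilon>0$. Let $\mathfrak m$ be the probability measure proportional to $\eta^2dx$, and put $A_\pm(t):=\int W^{\pm1/2}d\mathfrak m$. Define
\[
L(t):=\int\log W\,d\mathfrak m+\gamma_3\int_0^te\,d\tau .
\]
We apply Lemma \ref{log} with $\psi=1/W$, and use $w\ge m_0(W-\varepsilon)$ and $\varepsilon/W\le1$. For a large $\gamma_3$ we get
\[
L'\ge\frac1\gamma\iint D^{p-2}\,\frac{W(y)}{W(x)}\,d\mathfrak m(x)\,d\mathfrak m(y).
\]
Now integrate Lemma \ref{three} with respect to $\mathfrak m$ in all three variables. By Lemma \ref{nondeg}, $\int D(x,y)^{p-2}d\mathfrak m(y)\ge\sigma/\gamma$ for every $x$. Therefore
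\[
L'\ge\gamma^{-1}\sigma A_+A_- .
\]
Jensen's inequality and \eqref{cacc2} give $A_\pm\ge\gamma^{-1}\exp(\pm L/2)$. Thus
\[
\big(\exp(L/2)\big)'\ge\gamma^{-1}\sigma A_+,\qquad -\big(\exp(-L/2)\big)'\ge\gamma^{-1}\sigma A_- .
\]
Integrate the first inequality over $(0,3/2)$ and the second over $(3/2,2)$, and multiply the results. The value $L(3/2)$ cancels:
\[
\int_0^{3/2}A_+\,dt\ \int_{3/2}^2A_-\,dt\le\gamma\sigma^{-2}.
\]
Let $\varepsilon\to0$ and use \eqref{pos}.
\end{proof}

\section{Proof of Proposition \ref{pr1}}\label{s4}
We may assume $\cI>0$. Let $I:=(3/2,2)$. By \eqref{long} there is $\gamma_4\ge4$ such that $ma_\ell\le L:=\gamma_4\ell^{-sp}$ in $B_2\times I$ for all $\ell\le1$. Fix $\ell:=\sigma/\gamma$ so small that
\[
\ell\le\ell_0,\qquad 4\ell^{\epsilon_0}\le\tfrac14,\qquad |B_\ell|+\ell\le\sigma,\qquad L\ell^{p+1}\le\tfrac14 .
\]
By Lemma \ref{measure} and Chebyshev's inequality, there is $H=\gamma^{-1}\sigma^\beta\cI$ with
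\begin{equation}\label{small}
\big|(B_2\times I)\cap\{z<H\}\big|\le\ell^{\beta_0+p+2}.
\end{equation}
Let $I_0$ be the set of times $t\in I$ at which $|B_1\cap\{z(\cdot,t)<H\}|\le\ell$. Then $|I\setminus I_0|\le\ell^{p+1}$.

For $t\in I_0$ and $x\in B_2$, apply Lemma \ref{nondeg} to the set $\{y\in B_1:\ z(y,t)\ge H,\ |x-y|>\ell\}$. It gives
\[
\int_{|x-y|>\ell}J\,w(y)\,dy\ge LM,\qquad M:=\frac{\sigma H}{\gamma L}\le H .
\]
Let $h$ solve $h'+Lh=LM\one_{I_0}$ with $h(3/2)=0$. Then $0\le h\le M$, and
\[
h(2)\ge M\big(1-\exp(-L/2)-L|I\setminus I_0|\big)\ge M/2 .
\]
Put $f:=(h-z)_+$. Since $w\ge0$, on $(B_2\times I)\cap\{f>0\}$ we have
\[
\cR_\ell-h'\ge LM\one_{I_0}-ma_\ell z-h'=Lh-ma_\ell z\ge m_0a_\ell f .
\]
So $h$ is $\ell$-admissible for the lower sign. Moreover $f\le M$, and $\iint_{B_2\times I}f\le\ell^{\beta_0}M$ by \eqref{small}. Lemma \ref{DG} with $R'=1$ and $R=2$ gives $f\le M/4$ in $B_1\times I$. By continuity,
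\[
z(\cdot,2)\ge M/4\ge\gamma^{-1}\delta^\beta\cI\qquad\text{in }B_1 .
\]
Since $w\ge m_0z$, the proposition is proved. \qed

\section{Proof of Proposition \ref{pr2}}\label{s5}
Let $\ell$, $R'$, $R$ and $I=(t_1,t_2)$ be as in Lemma \ref{DG}. Let $a\ge0$ be a constant with $a\le a_\ell$ in $B_2\times I$. Put $M_0:=\sup_{B_R}z_+(\cdot,t_1)$, $M_1:=\sup_{B_R\times I}z_+$, and
\[
h(t):=M_0\exp(-m_0a(t-t_1))+\gamma_5\ell^{-N-sp}\int_{t_1}^tS\,d\tau,\qquad f:=(z-h)_+ .
\]
If $\gamma_5$ is large, \eqref{long} shows that on $\{f>0\}$
\[
\cR_\ell\le\gamma_5\ell^{-N-sp}S-m_0a_\ell(f+h)\le h'-m_0a_\ell f .
\]
So $h$ is $\ell$-admissible for the upper sign. Also $\iint_{B_R\times I}f\le\gamma\int_IS\,dt$. Hence Lemma \ref{DG} applies with $M:=M_1+\gamma\ell^{-\beta_0}\int_IS\,dt$, where we recall that $\beta_0\ge N+sp$. It gives
\begin{equation}\label{master}
z(x,t)\le M_0\exp(-m_0a(t-t_1))+4\ell^{\epsilon_0}M_1+\gamma\ell^{-\beta_0}\int_IS\,d\tau\qquad\text{in }B_{R'}\times I .
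\end{equation}
We use this in three ways. In each, $\ell$ is taken so small that $4\ell^{\epsilon_0}\le1/4$. Recall that $w_+\asymp z_+$.

\emph{Proof of \eqref{up1}.} Take $I=(0,1)$, $a=0$ and $\ell^{\epsilon_0}=(R-R')/\gamma$. The function $F(R):=\sup_{B_R\times I}z_+$ satisfies
\[
F(R')\le\tfrac12F(R)+\sup_{B_2}z_+(\cdot,0)+\gamma(R-R')^{-\beta}\cI .
\]
Now \eqref{gg} gives \eqref{up1}.

\emph{Proof of \eqref{up2} under \eqref{N2}.} Let $r\le1$ and $\ell^N\le\gamma^{-1}\delta^{p-2}r^{N+sp}$. Since $D\le2$ on $B_3\times B_3$ and $\kappa(p-2)<sp$, we have in $B_2$
\[
a_\ell\ge\frac{|B_r|(\delta r^\kappa)^{p-2}-2^{p-2}|B_\ell|}{\gamma\,r^{N+sp}}\ge\gamma^{-1}\delta^{p-2}r^{\kappa(p-2)-sp}=:a .
\]
The exponent of $r$ is negative. We can therefore choose first $r$ and then $\ell$ of the form $\gamma^{-1}(\delta(R-R'))^\beta$, so that $m_0a(R-R')\ge2$ and \eqref{master} applies with $I=(2-R,1)$. The function $F(R):=\sup_{B_R\times[2-R,1]}z_+$ then satisfies
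\[
F(R')\le\big(\exp(-2)+\tfrac14\big)F(R)+\gamma\,(\delta(R-R'))^{-\beta}\cI .
\]
Again \eqref{gg} applies, and $F(1)=\sup_{B_1}z_+(\cdot,1)$.

\emph{Proof of \eqref{up2} for stationary solutions.} If $|B_\ell|\le\sigma$, Lemma \ref{nondeg} for the set $B_1\setminus B_\ell(x)$ gives $a_\ell\ge a:=\sigma/\gamma$ in $B_2$. Take $I=(0,2/(m_0a))$ and $\ell^{\epsilon_0}=\sigma(R-R')/\gamma$. Here $S=\cI$ is constant. Evaluating \eqref{master} at the final time, we obtain the last displayed inequality for $F(R):=\sup_{B_R}z_+$. We conclude by \eqref{gg}. \qed

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s6}

\begin{proof}[Proof of Theorem \ref{th1}]
For $p>2$, condition \eqref{N2} with $x=x_0$ and $r=\rho$ implies \eqref{N1}. So Proposition \ref{pr1} applies in both cases. Combine it with \eqref{up2} for (i), and with \eqref{up1} for (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
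We may assume that $\cN<\infty$, $\rho=1$, $v(x_0)=0$, and that the numerator of $\cN$ equals one. Note that $\cN\ge1/2$. The solution $u+1$ is nonnegative in $B_{20}$, and $(u+1)_-\le|v|$ in $\R^N$. By \eqref{dkp},
\[
\sup_{B_8}|u|+\Tail(u;8)\le\gamma\big(1+\inf_{B_1}w\big).
\]
If $\inf_{B_1}w\ge1$, this already gives \eqref{ell}. Otherwise we regard $u$ and $v$ as stationary solutions of \eqref{eq} with $q=1$. They satisfy \eqref{H} with $k=\gamma$ and \eqref{N1} with $\delta=1/(\gamma\cN)$. Now combine \eqref{up2} with Proposition \ref{pr1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Subtracting a constant from $u$, we may assume $\inf_{\R^N}w=0$. If $v$ is constant, \eqref{dkp} on large balls gives $w=0$. Otherwise let $\omega(R):=\sup_{B_R}|v-v(x_0)|$, and fix $a'$ with $a<a'<sp/(p-1)$. Since $R^{-a'}\omega(R)\to0$, there are $R_j\to\infty$ such that
\[
\omega(R)\le(R/R_j)^{a'}\omega(R_j)\qquad\text{for all }R\ge R_j .
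\]
Hence $\cN$ stays bounded along $\rho=R_j$. By \eqref{ell}, $\sup_{B_{R_j}}w\le C\inf_{B_{R_j}}w\to0$.

(ii) Apply \eqref{ell} to $u=v(\cdot+\tau e)$ with small $\tau>0$. Summing the increments of $v$ along a segment gives $\inf_{B_\rho}(u-v)\le\gamma\tau\rho^{-1}\osc_{B_\rho}v$. So $(u-v)/\tau$ is bounded in $B_\rho$, uniformly in $\tau$. Divide \eqref{ell} by $\tau$ and let $\tau\to0$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s7}
Here $q=1$, $x_0=0$, $\rho=1$ and $\Omega=B_{20}$. Constants may depend on $\kappa$. Let $\cL_0$ be the operator with kernel $|x-y|^{-N-sp}$.

\subsection{Reference Solutions}
Let $v_0\in W^{s,p}_{loc}(B_{30})$ be bounded and vanish outside $B_{30}$, with $\cL_0v_0\in L^\infty(\Omega)$. For large $R$ and $M$ put
\[
E_0:=B_1(40e_1),\qquad E_\pm:=B_1(\pm Re_1),\qquad v:=v_0+M(\one_{E_+}-\one_{E_-}).
\]
Let $K(x,y)=K(y,x):=a(x)|x-y|^{-N-sp}$ for $(x,y)\in\Omega\times E_-$, and $K:=2|x-y|^{-N-sp}$ elsewhere. In $\Omega$,
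\[
\cL v(x)=O(1)+|B_1|R^{-N-sp}M^{p-1}\big(a(x)-2+o(1)\big),
\]
where $o(1)$ is small when $R$ and $M$ are large. This expression is affine in $a(x)$. If we fix $R$ and then $M$ large, it is negative for $a(x)=1$ and positive for $a(x)=3$. So a measurable $a$ with values in $[1,3]$ makes $\cL v=0$ in $\Omega$. The numbers $R$ and $M$ depend only on the data and on bounds for $v_0$ and $\cL_0v_0$.

We use two kinds of profiles.

\emph{Profiles of order $\kappa>sp/(p-1)$.} In $B_{30}$ let $v_0=|x|^\kappa$ if $\kappa\ge1$. If $\kappa<1$, let $v_0=\sum_{j\ge1}\lambda^{-j\kappa}\sin(\lambda^jx_1)$ with $\lambda$ large. This Weierstrass function has oscillation $\asymp r^\kappa$ on every $x_1$-interval of length $r\le1$; see \cite[Example 11.3]{Fal}. In both cases $v_0(0)=0$, and \eqref{N2} holds with $\delta=1/(\gamma k)$.

\emph{A bump.} Let $\zeta_0$ be radial, equal to $1$ in $B_{1/4}$ and to $0$ outside $B_{1/2}$. In between, its radial derivative is a multiple of $(|x|-\frac14)^{n-1}(\frac12-|x|)^{n-1}$, where $n\ge3$ and $n(p-1)>sp$.

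We check that $\cL_0v_0$ is bounded. For the Weierstrass function the integral converges absolutely. In the other two cases let $\varrho$ be the distance from $x$ to the origin (and put $n=\kappa$), or to the set where $\zeta_0\in\{0,1\}$. For $|y|\le\varrho/2$, the odd term $g(\nabla v_0(x)\cdot y)$ cancels. Since $|\nabla v_0|\asymp\varrho^{n-1}$ and $|\nabla^2v_0|\le\gamma\varrho^{n-2}$, and since $|y_1|^{p-2}$ is integrable on the unit sphere, the remainder contributes at most $\gamma\varrho^{n(p-1)-sp}$. For $|y|>\varrho/2$ we use $|v_0(x+y)-v_0(x)|\le\gamma\min\{|y|^n,1\}$.

Below, $u$ solves a Dirichlet or Cauchy--Dirichlet problem in $\Omega$. It is obtained as a minimizer, or from the $L^2$ gradient flow of the convex energy \cite{Bre}. Its data always lie between $v$ and $v+\varepsilon$, so $0\le w\le\varepsilon$ by comparison.

\subsection{The Parabolic Examples}
\emph{(a)} Take the profile of order $\kappa$. Let $w=0$ outside $\Omega$ and $w(\cdot,0)=\varepsilon\zeta(\cdot/2r)$, where $\zeta$ is the cutoff function of Section \ref{s2} and $r<1/4$. Testing with $w$ gives
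\begin{equation}\label{exa}
\sup_t\int w^2\,dx+\int_0^\infty\!\!\iint|[w]|^p\,d\mu\,dt\le\gamma\varepsilon^2r^N .
\end{equation}
In particular $\inf_{B_1}w(\cdot,t)\le\gamma\varepsilon r^{N/2}$.

Let $\eta:=\zeta(\cdot/r)$, so that $w(\cdot,0)=\varepsilon$ on the support of $\eta$. For $c>0$ we have $[w][\eta^2/(w+c)]\le[\eta]^2$, and hence
\[
\frac d{dt}\int\eta^2\log(w+c)\,dx\ge-\gamma\iint\big(|[v]|^{p-2}+|[w]|^{p-2}\big)[\eta]^2\,d\mu .
\]
Let $x\in B_r$. Then $|[v]|\le\gamma\min\{|x-y|^\kappa,1\}$ for $|x-y|>r$, and $|[v]|\le\gamma r^\kappa(|x-y|/r)^{\min\{\kappa,1\}}$ for $|x-y|\le r$. Since $\kappa(p-2)\ge sp$, the term with $[v]$ is at most $\gamma r^N\log(1/r)$. By \eqref{exa} and H\"older's inequality, the time integral over $(0,1)$ of the term with $[w]$ tends to zero as $\varepsilon\to0$. Letting $c\to0$ and taking $\varepsilon=\varepsilon(r)$ small, we find
\[
\sup_{B_r}w(\cdot,t)\ge\tfrac12\varepsilon r^{\gamma_6t},\qquad 0<t<1 .
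\]
Fix $k$ so large that \eqref{H} holds and $\theta=k^{2-p}$ satisfies $4\theta<1$ and $3\gamma_6\theta<N/2$. Put $t_0:=3\theta$. Then $\sup_{B_1}w(\cdot,t_0)/\inf_{B_1}w(\cdot,t_0+\theta)\to\infty$ as $r\to0$.

\emph{(b)} Take the profile of order $\kappa$ with $sp/(p-1)<\kappa<sp/(p-2)$. Let $u=v$ for $t\le0$, and let $u=v+\varepsilon\one_{E_0}$ outside $\Omega$ for $t>0$. The initial datum lies in the domain of the subdifferential of the energy. By \cite[Th\'eor\`eme 3.1]{Bre}, the flow therefore has a right derivative at $t=0$:
\[
\frac{w(x,t)}t\longrightarrow\int_{E_0}K\big(g(v(x))-g(v(x)-\varepsilon)\big)\,dy\asymp\varepsilon(|v(x)|+\varepsilon)^{p-2}\qquad\text{in }L^2(\Omega).
\]
The function $v$ is continuous and nonconstant in $B_1$, and $v(0)=0$. Hence $\sup_{B_1}w(\cdot,t_0)\ge\gamma^{-1}\varepsilon^{2-p}\inf_{B_1}w(\cdot,t_0)$ for small $t_0>0$. Here $k$ and $\delta$ do not depend on $\varepsilon$. Let $\varepsilon\to0$.

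\subsection{The Stationary Examples}
\emph{(c)} Take $v_0=\tau\zeta_0$ with $\tau$ small, so that $\cN\asymp1/\tau$. Let $u=v+\varepsilon\one_{E_0}$ outside $\Omega$, with $\varepsilon\le\tau$, and put $W:=\sup_{B_1}w$. Proposition \ref{pr1} gives $W\ge c(\tau)\varepsilon$ with $c(\tau)>0$.

Test the equation for $w$ with $w\eta^p$, where $\eta\not\equiv0$ is a fixed cutoff function supported in $B_1\setminus B_{3/4}$. Pairs at which $v(x)=v(y)=0$ contribute at least $-\gamma\varepsilon^p$, by \eqref{young} for $w$. Pairs with a point in $E_\pm$ contribute at least $\gamma^{-1}\int w^2\eta^p$. Pairs with a point in $B_{1/2}$ contribute at least $-\gamma\tau^{p-2}W\int w\eta^p$. Therefore
\[
\inf_{B_1}w\le\gamma\varepsilon^{p/2}+\gamma\tau^{p-2}W .
\]
For small $\varepsilon$ this gives $W\ge\gamma^{-1}\cN^{p-2}\inf_{B_1}w$.

\emph{(d)} Let $1<p<2$ and $v_0=\zeta_0$. Let $u=v+\varepsilon\one_{E_+}$ outside $\Omega$, and put $w_0:=w\one_\Omega$. We still have $J\asymp(|[v]|+|[w]|)^{p-2}|x-y|^{-N-sp}$, where we set $J:=0$ if $[v]=[w]=0$. In particular $J\asymp1$ on $\Omega\times E_+$. So the equation for $w$ gives
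\begin{equation}\label{exd}
\iint J[w_0][\varphi]\,dx\,dy\asymp\varepsilon\int\varphi\,dx\qquad\text{for all }0\le\varphi\in W_0^{s,p}(\Omega).
\end{equation}
With $\varphi=w_0$ we get $\iint J[w_0]^2\le\gamma\varepsilon^2$. Keeping only the pairs in $(\Omega\setminus B_{1/2})\times E_0$, we find
\begin{equation}\label{exd2}
\int_{\Omega\setminus B_{1/2}}w^p\,dx\le\gamma\varepsilon^2 .
\end{equation}
Thus $\inf_{B_1}w\le\gamma\varepsilon^{2/p}=o(\varepsilon)$.

Now take $\varphi=\zeta_0$ in \eqref{exd}. Since $|[\zeta_0]|\le|[v]|$, we have $J|[\zeta_0]|\le\gamma|[\zeta_0]|^{p-1}|x-y|^{-N-sp}$. We split the integral at $|x-y|=r$ and use the Cauchy--Schwarz inequality on the inner part. This gives
\[
\varepsilon\le\gamma\varepsilon\,r^{p(1-s)/2}+\gamma r^{-sp}\int_\Omega w\,dx .
\]
Fixing $r$ small, we obtain $\int_\Omega w\,dx\ge\varepsilon/\gamma$. By \eqref{exd2}, $\sup_{B_{1/2}}w\ge\varepsilon/\gamma$ for small $\varepsilon$. Hence $\sup_{B_1}w/\inf_{B_1}w\to\infty$ as $\varepsilon\to0$, with $K$ and $v$ fixed. \qed

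\begin{thebibliography}{99}
\bibitem{BRS} A. Biswas, S. Roy, A. Sen, Strong comparison principle and symmetry results for the fractional $p$-Laplacian, arXiv:2606.08559.
\bibitem{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CDS} F. M. Cassanello, F. De Filippis, C. Stanko, No time gap in Harnack inequalities for nonlocal doubly nonlinear parabolic equations, arXiv:2611.39914.
\bibitem{CN} S. Ciani, K. Nakamura, Harnack estimates for the nonlocal Trudinger equation, arXiv:2607.17912.
\bibitem{Coz} M. Cozzi, Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes, \emph{J. Funct. Anal.} 272 (2017), 4762--4837.
\bibitem{Dam} L. Damascelli, Comparison theorems for some quasilinear degenerate elliptic operators and applications to symmetry and monotonicity results, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 15 (1998), 493--516.
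\bibitem{DS} L. Damascelli, B. Sciunzi, Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations, \emph{Calc. Var. Partial Differential Equations} 25 (2006), 139--159.
\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci, Nonlocal Harnack inequalities, \emph{J. Funct. Anal.} 267 (2014), 1807--1836.
\bibitem{Fal} K. Falconer, \emph{Fractal Geometry}, 2nd ed., Wiley, 2003.
\bibitem{GG} M. Giaquinta, E. Giusti, On the regularity of the minima of variational integrals, \emph{Acta Math.} 148 (1982), 31--46.
\bibitem{GJS} D. Giovagnoli, D. Jesus, L. Silvestre, H\"older gradient estimates for fractional $p$-caloric functions, arXiv:2609.20097.
\bibitem{IMP} A. Iannizzotto, S. Mosconi, N. S. Papageorgiou, On the logistic equation for the fractional $p$-Laplacian, arXiv:2101.05535.
\bibitem{Jar} S. Jarohs, Strong comparison principle for the fractional $p$-Laplacian and applications to starshaped rings, \emph{Adv. Nonlinear Stud.} 18 (2018), 691--704.
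\bibitem{KW} M. Kassmann, M. Weidner, The parabolic Harnack inequality for nonlocal equations, \emph{Duke Math. J.} 173 (2024), 3413--3451.
\bibitem{Lia24} N. Liao, H\"older regularity for parabolic fractional $p$-Laplacian, \emph{Calc. Var. Partial Differential Equations} 63 (2024), Paper No. 22.
\bibitem{Lia26} N. Liao, Nonlocal intrinsic Harnack estimates, arXiv:2609.17400.
\bibitem{Man} J. J. Manfredi, $p$-harmonic functions in the plane, \emph{Proc. Amer. Math. Soc.} 103 (1988), 473--479.
\bibitem{Mos} J. Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.
\bibitem{Pra} H. Prasad, Harnack inequality for parabolic fractional $p$-Laplace equations, arXiv:2609.15694.
\bibitem{SSY1} M. Savchenko, I. Skrypnik, Y. Yevgenieva, Harnack-type inequalities for nonlocal doubly nonlinear parabolic equations, arXiv:2610.23261.
\bibitem{SSY2} M. Savchenko, I. Skrypnik, Y. Yevgenieva, Harnack-type inequalities for nonlocal parabolic equations in the upper fast-diffusion range, arXiv:2610.29553.
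\bibitem{SCP} Strong comparison principles for the homogeneous fractional $p$-Laplace equation and applications, preprint, arXiv:2612.16154.
\bibitem{Vuo} D. Vuono, Harnack inequalities for quasilinear anisotropic elliptic equations with a first order term, arXiv:2501.06593.
\bibitem{YZ} D. Ye, W. Zhang, Comparison principles for fractional $p$-Laplacian and applications, arXiv:2609.02626.
\end{thebibliography}
\end{document}
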